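# Community Detection in Multilayer Blockmodels with Arbitrary Degree Corrections and Adversarial Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observing many networks on one vertex set should reveal communities that none of the networks reveals alone. When every layer has its own degree corrections, however, existing guarantees require each layer to be informative by itself, and this has been suggested to be unavoidable. We show that it can be avoided. With $n$ vertices, $L\le n^2$ layers and a fixed number of communities, one semidefinite program estimates the block structure of almost every layer as soon as the average degree is much larger than $\sqrt{\log(n)/L}$. Nothing else is assumed about the degree corrections, the block matrices or the community sizes. The guarantee for the uncorrupted layers survives when an adversary chooses any fixed fraction of the layers, even a majority. Consistent memberships follow under a quantitative identifiability condition when few layers are corrupted. When many are, a list of optimal length contains a consistent estimate, provided each uncorrupted layer separates the communities and gives every vertex a minimal share of its edges. Under the noisy XOR conjecture, the factor $\sqrt L$ is the best possible in polynomial time, up to $n^{o(1)}$.

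## 1 Introduction

Community detection asks for a partition of the vertices of a network into groups with similar connection patterns. The degree-corrected stochastic blockmodel (Karrer and Newman, 2011) is a standard setting for this problem, because it separates the group of a vertex from its overall level of activity.

Often one observes $L$ networks, or layers, on the same $n$ vertices. The main statistical reason to analyze them jointly is that each layer may be too sparse to cluster. Without degree corrections, the gain is understood. Lei and Lin (2023) recover the communities in polynomial time when the average degree $d$ of a layer satisfies $d\sqrt L\gg\sqrt{\log(n+L)}$. Lei, Zhang and Zhu (2024) give evidence that efficient algorithms cannot do much better.

Agterberg, Lubberts and Arroyo (2025) study the more realistic model in which the degree corrections change from layer to layer. Their method, DC-MASE, embeds each layer separately before aggregating. Its analysis requires enough signal in every layer, and logarithmic expected degree for every vertex in every layer. They argue that some condition of this kind is inescapable, and they leave extreme degree heterogeneity as an open problem.

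The obstacle is easy to see. When $d\ll1$, the $nL$ degree parameters outnumber the observed edges, so they cannot be estimated. The expected adjacency matrices also have no common low-dimensional subspace.

In this paper we show that the full gain of $\sqrt L$ is nevertheless available. Our main contributions are as follows.

- We give a polynomial-time estimator of the degree-normalized block structure of all layers (Theorem 3.1). For a fixed number of communities, $L\le n^2$, and contrast $\lambda$ between the communities, it is consistent when $\lambda^2d\sqrt L\gg\log n$. For fixed $\lambda$, it needs only the Lei–Lin condition $d\sqrt L\gg\sqrt{\log n}$. The degree corrections and the ranks of the block matrices are arbitrary.
- The same estimator works when only $s$ of the layers follow the model and an adversary chooses the rest. A sufficient condition is then $\lambda^2d\gg L\log(n)/s^{3/2}$.
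- We recover the memberships under a quantitative version of identifiability (Theorem 3.2). Under a layerwise separation condition we tolerate any fixed minority of adversarial layers, and return a list of optimal length when they are the majority (Theorem 3.3).
- We show by a reduction from noisy XOR that the threshold $\lambda^2d\sqrt L\approx1$ is optimal in polynomial time (Theorem 3.4). This remains so when all but an arbitrarily small fixed fraction of the layers are identically distributed and assortative.

Our estimator learns, in each layer, to tell an observed edge from a pair of endpoints matched at random. The best rule for this task depends only on the communities of the endpoints. The degree corrections thus become an unknown sampling design, and our error bound holds for every design.

Section 2 presents the model and the algorithms. Section 3 states the results, and Section 4 discusses what remains open. The appendices contain all proofs.

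### 1.1 Related Work

For multilayer models with degree corrections, Bhattacharyya and Chatterjee (2020) treat degree parameters that are common to all layers. Layer-specific parameters are treated by Agterberg et al. (2025) and, with mixed memberships, by Park and Arroyo (2026). Both papers embed each layer separately. Dache et al. (2026) approach the problem by joint matrix factorization. We know of no published guarantee for arbitrary layer-specific degree corrections below the single-layer threshold. Robustness has been studied mainly for one network (Cai and Li, 2015; Liu and Moitra, 2022; Hopkins et al., 2026). Agterberg et al. remark that DC-MASE tolerates a vanishing fraction of outlying layers.

Our proofs draw on several earlier ideas. Comparing edges with a random rewiring underlies modularity (Newman, 2006), and our loss is the relative density-ratio loss of Yamada et al. (2013). Barak and Moitra (2016) turned the refutation of random XOR formulas into generalization bounds for tensor completion; see also Foster and Risteski (2019). Refutation on arbitrary hypergraphs is due to Abascal, Guruswami and Kothari (2021), and Guruswami et al. (2023) solve planted problems in that setting. Lemma B.1 below is a bound of this type. Its split by degree comes from Abascal et al., and its reweighting comes from Hsieh, Kothari and Mohanty (2023). Tolerating a majority of outliers by fitting a separate parameter to each observation inside a shared ellipsoid is an idea of Charikar, Steinhardt and Valiant (2017).

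On the hardness side, Lei et al. (2024) prove a low-degree lower bound and ask for a reduction. Ours starts from noisy XOR, whereas they suggested planted clique.

### 1.2 Notation

We write $\langle\cdot,\cdot\rangle$ for the entrywise inner product, $\circ$ for the entrywise product, and $\|\cdot\|$ for the spectral or Euclidean norm. Scalar functions act on matrices entrywise. The all-ones vector and matrix are $\mathbf 1$ and $\mathbf J$. The vector $\operatorname{vec}\mathbf G$ is indexed by ordered pairs $(i,j)$, and $(\mathbf X\otimes\mathbf Y)_{(i,j),(i',j')}=\mathbf X_{ii'}\mathbf Y_{jj'}$. For a probability vector $\mu$, put $\|\mathbf G\|_\mu^2=\sum_{i,j}\mu_i\mu_j\mathbf G_{ij}^2$.

Let $\mathcal X_t$ be the set of $n\times n$ positive semidefinite matrices with diagonal entries at most $t$. The misclustering error $\ell(\hat z,z)$ is the fraction of vertices on which two labelings disagree, minimized over permutations of the labels. It satisfies the triangle inequality. The symbol $\lesssim$ hides an absolute constant, and $n\ge3$ throughout.

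## 2 The Multilayer Degree-Corrected SBM with Outlying Layers

**Definition 1.** We observe symmetric binary $n\times n$ matrices $\mathbf A^{(1)},\dots,\mathbf A^{(L)}$. There are an unknown labeling $z:[n]\to[K]$, with membership matrix $\mathbf Z\in\{0,1\}^{n\times K}$, and an unknown set $\mathcal I\subseteq[L]$ of $s=\alpha L$ *inliers*.

- The entries $\mathbf A^{(l)}_{ij}$ with $l\in\mathcal I$ and $i\le j$ are independent, and
$$\mathbf P^{(l)}:=\mathbb E\mathbf A^{(l)}=\boldsymbol\Theta^{(l)}\mathbf Z\mathbf B^{(l)}\mathbf Z^\top\boldsymbol\Theta^{(l)} .$$
Here $\boldsymbol\Theta^{(l)}=\operatorname{diag}(\theta^{(l)})$ and the symmetric matrix $\mathbf B^{(l)}$ have arbitrary nonnegative entries.
- Every inlier has average expected degree at least $d>0$. That is, $m_l:=\sum_{i,j}\mathbf P^{(l)}_{ij}\ge nd$.
- The other layers are arbitrary. They may depend on the parameters and on the realized inliers.

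The case $\alpha=1$ contains the model of Agterberg et al. (2025).

### 2.1 Joint Estimation of the Contrast Matrices

For an inlier, define
$$\mathbf p^{(l)}=\mathbf P^{(l)}/m_l,\qquad \mu^{(l)}=\mathbf p^{(l)}\mathbf 1,\qquad \mathbf q^{(l)}=\mu^{(l)}(\mu^{(l)})^\top .$$
These are the laws of a random edge, of one of its endpoints, and of two independent endpoints. For every layer, define $\hat{\mathbf p}^{(l)},\hat\mu^{(l)},\hat{\mathbf q}^{(l)}$ in the same way from $\mathbf A^{(l)}$. If the layer is empty, take $\hat{\mathbf p}^{(l)}$ uniform. The algorithm rests on three observations.

**Observation 1.** *The contrast between edges and independent endpoints is constant on blocks.*

Drop the index $l$ and let $g=\mathbf B\mathbf Z^\top\theta$. If $z(i)=a$ and $z(j)=b$, then $\mathbf p_{ij}=\theta_i\theta_j\mathbf B_{ab}/m$ and $\mathbf q_{ij}=\theta_i\theta_jg_ag_b/m^2$. Define the *contrast matrix*
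$$\mathbf F=\mathbf Z\mathbf C\mathbf Z^\top,\qquad \mathbf C_{ab}=\frac{m\mathbf B_{ab}-g_ag_b}{m\mathbf B_{ab}+g_ag_b},$$
with $0/0=0$. Then $(\mathbf p+\mathbf q)\circ\mathbf F=\mathbf p-\mathbf q$.

Let $\lambda\in(0,1]$ be a known bound on the absolute entries of the contrast matrices. **The choice $\lambda=1$ is always valid.** Smaller values give sharper results for close communities.

**Observation 2.** *The contrast minimizes a quadratic risk that can be estimated without estimating $\theta$.*

Let $\phi(x)=x+x^2/2$ and
$$\mathcal R_l(\mathbf G)=\langle\mathbf p^{(l)},\phi(-\mathbf G)\rangle+\langle\mathbf q^{(l)},\phi(\mathbf G)\rangle .$$
Completing the square gives $\mathcal R_l(\mathbf G)=\frac12\sum_{i,j}(\mathbf p+\mathbf q)_{ij}\{(\mathbf G-\mathbf F)_{ij}^2-\mathbf F_{ij}^2\}$. Hence
$$\mathcal R_l(\mathbf G)-\mathcal R_l(\mathbf F^{(l)})\ge\tfrac12\|\mathbf G-\mathbf F^{(l)}\|^2_{\mu^{(l)}},\qquad \mathcal R_l(\mathbf F^{(l)})\ge-\lambda^2. \tag{1}$$
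The empirical risk $\hat{\mathcal R}_l$ uses $\hat{\mathbf p}^{(l)}$ and $\hat{\mathbf q}^{(l)}$ instead.

**Observation 3.** *All the contrast matrices lie in one ellipsoid, which belongs to a tractable convex cone.*

Let $\mathcal M_t$ be the set of positive semidefinite $n^2\times n^2$ matrices $\mathbf M$ with the following two properties.

- **(M1)** There are $\mathbf X,\mathbf X'\in\mathcal X_t$ with $\mathbf M_{(\cdot,j),(\cdot,j)}\preceq\mathbf X$ for all $j$ and $\mathbf M_{(i,\cdot),(i,\cdot)}\preceq\mathbf X'$ for all $i$.
- **(M2)** There are vectors $u_{ii'},v_{jj'}$ of squared norm at most $t$ with $\mathbf M_{(i,j),(i',j')}=\langle u_{ii'},v_{jj'}\rangle$.

Let $\mathcal F_t$ be the set of families $(\mathbf G^{(l)})_l$ of matrices in $[-1,1]^{n\times n}$ for which a single $\mathbf M\in\mathcal M_t$ satisfies
$$(\operatorname{vec}\mathbf G^{(l)})(\operatorname{vec}\mathbf G^{(l)})^\top\preceq\mathbf M\quad\text{for all }l .$$
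We call $t$ the *budget*. Lemma A.1 shows that the true contrasts have budget $K^2\lambda^2$, and that budgets add when two families are joined.

> **Algorithm 1 (joint contrast estimation).**
> *Input:* the layers, $\lambda$, and a tuning parameter $T$.
> Minimize
> $$\frac1L\sum_{l=1}^L\max\{\hat{\mathcal R}_l(\mathbf G^{(l)}),-\lambda^2\}+\frac{\lambda^2t}{T}$$
> over $t\ge0$ and families in $\mathcal F_t$ of symmetric matrices with entries in $[-\lambda,\lambda]$.
> *Output:* a minimizing family $\hat{\mathbf F}^{(1)},\dots,\hat{\mathbf F}^{(L)}$.

By Schur complements, this is a semidefinite program of size polynomial in $n$ and $L$. As usual we treat semidefinite programs as solved exactly. An inverse-polynomial error in the objective changes our bounds only by a term of the same kind.

### 2.2 Estimating the Memberships

Define the dissimilarity of two vertices in layer $l$ by
$$\boldsymbol\Delta^{(l)}_{ij}=\sum_k\mu^{(l)}_k\,|\mathbf F^{(l)}_{ik}-\mathbf F^{(l)}_{jk}| ,$$
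and define $\hat{\boldsymbol\Delta}^{(l)}$ in the same way from $\hat\mu^{(l)}$ and $\hat{\mathbf F}^{(l)}$. The dissimilarity $\boldsymbol\Delta^{(l)}_{ij}$ vanishes within communities. For positive parameters, it vanishes exactly when rows $z(i)$ and $z(j)$ of $\mathbf B^{(l)}$ are proportional.

Below, "$K$-means" is any polynomial-time constant-factor approximation (for example, Ahmadian et al., 2017). The first procedure pools all layers.

> **Algorithm 2 (pooled clustering).**
> 1. Minimize $\sum_{l=1}^L\langle\hat{\mathbf q}^{(l)}\circ\hat{\boldsymbol\Delta}^{(l)},\mathbf Y\rangle$ over matrices $\mathbf Y\succeq\mathbf J/K$ with nonnegative entries and unit diagonal.
> 2. Write the minimizer as $\hat{\mathbf Y}_{ij}=\langle y_i,y_j\rangle$, and apply $K$-means to $y_1,\dots,y_n$.

When outliers are numerous they may carry communities of their own, so the second procedure returns a list.

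> **Algorithm 3 (list clustering).** *Input:* $s$ and a slack $\eta\in(0,1)$.
> 1. For each $l$, apply $K$-means to the rows of $\hat{\mathbf F}^{(l)}$ to obtain $\hat z^{(l)}$.
> 2. Let $\mathcal N_l$ be the $\lceil(1-\eta)s\rceil$ layers whose labelings are nearest to $\hat z^{(l)}$ in $\ell$. Let $r_l$ be the largest of these distances.
> 3. Scan the layers in increasing order of $r_l$. Keep $\hat z^{(l)}$ if $\mathcal N_l$ is disjoint from $\mathcal N_{l'}$ for every $l'$ kept earlier.

## 3 Main Results

Define the aggregate degree and the signal-to-noise ratio by
$$\nu=d\sqrt{\min(s,n^2)},\qquad \mathrm{SNR}=\frac{\alpha\lambda^2}{K^2}\max\left\{\frac{\nu}{\log n},\ \Big(\frac{\nu}{\sqrt{\log n}}\Big)^{2/3}\right\}.$$
Except in Section 3.2, we suppose that $\mathrm{SNR}\ge1$ and run Algorithm 1 with
$$T=K^2\lambda^2\,\mathrm{SNR}^{1/3}/\alpha .$$
Our main result needs no assumption beyond Definition 1.

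**Theorem 3.1 (Estimation under arbitrary degree corrections).** *For all parameters and every adversary,*
$$\mathbb E\,\frac1s\sum_{l\in\mathcal I}\Big(\|\hat{\mathbf F}^{(l)}-\mathbf F^{(l)}\|^2_{\mu^{(l)}}+\|\hat{\mathbf F}^{(l)}-\mathbf F^{(l)}\|^2_{\hat\mu^{(l)}}\Big)\lesssim\lambda^2\,\mathrm{SNR}^{-1/3}.$$

The norms weight each vertex by its expected or observed degree in the layer. Some such weighting is needed, because Definition 1 allows vertices that never have an edge.

**Corollary 3.1.** *For all parameters and every adversary,*
$$\mathbb E\,\frac1s\sum_{l\in\mathcal I}\big\langle\hat{\mathbf q}^{(l)},|\hat{\boldsymbol\Delta}^{(l)}-\boldsymbol\Delta^{(l)}|\big\rangle\lesssim\lambda\,\mathrm{SNR}^{-1/6}.$$

So when $\mathrm{SNR}\to\infty$, we learn how strongly a layer separates the communities of two of its edge endpoints, for almost every pair in almost every inlier.

**Example 1 (Sparse layers).** Let $K$, $\alpha$ and $\lambda$ be fixed, and let $L\le n^2$. Then $\mathrm{SNR}\to\infty$ exactly when $d\sqrt L\gg\sqrt{\log n}$. With $L=n$, average degree $n^{-1/2}\log n$ suffices, even if 99% of the layers are adversarial. The guarantee for DC-MASE needs $d\gtrsim\log n$.

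**Example 2 (Close communities).** Suppose two communities have equal total weight $\sum_i\theta_i^{(l)}$ in every layer. Let $\mathbf B^{(l)}$ have diagonal entries $1+\gamma_l$ and off-diagonal entries $1-\gamma_l$, where $|\gamma_l|=\lambda$. The contrasts are $\pm\gamma_l/(2\pm\gamma_l)$, and $\boldsymbol\Delta^{(l)}_{ij}\ge\lambda$ across communities. For fixed $\alpha$ and $L\le n^2$, our condition is $\lambda^2d\sqrt L\gg\log n$. The guarantee for DC-MASE needs $\lambda^3d\gtrsim\log n$, even for equal degree corrections.

### 3.1 Misclustering Error Rate

Recovering the memberships themselves requires some overlap between the layers. If two groups of vertices are never active in the same layer, the labels in one group can be permuted without changing the law of the data. We measure overlap by
$$\mathbf D=\frac1s\sum_{l\in\mathcal I}\mathbf q^{(l)}\circ\boldsymbol\Delta^{(l)} .$$
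For positive parameters, $\mathbf D_{ij}>0$ for all pairs in different communities exactly when the inliers satisfy the identifiability condition of Agterberg et al. (2025, Theorem 2.1). We make this quantitative.

**Assumption 1 (Overlap).** Every community has at least $\beta n$ vertices. For some $\delta>0$ and some symmetric $\boldsymbol\Xi$ with $\|\boldsymbol\Xi\|\le\xi n$,
$$n^2\,\mathbf D\ \ge\ \delta\lambda\,(\mathbf J-\mathbf Z\mathbf Z^\top+\boldsymbol\Xi)\quad\text{entrywise}.$$

This condition does not change when a layer is made uniformly sparser. It places no demand on the signal strength of any layer.

**Example 3 (Hubs and low rank).** Suppose that $\mu_i^{(l)}\ge\kappa/n$ for all $i$ and $l$, and that $s^{-1}\sum_l\boldsymbol\Delta^{(l)}_{ij}\ge\delta_0\lambda$ across communities. Then the inequality in Assumption 1 holds with $\delta=\kappa^2\delta_0$ and $\xi=0$. One vertex may carry a constant fraction of the edges of a layer, and every $\mathbf B^{(l)}$ may have rank two.

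**Example 4 (Intermittent vertices).** In Example 2, let the communities have equal sizes. Independently for each layer and community, give a uniformly random fraction $\pi$ of the vertices a common positive degree correction, and give the rest zero. For $i,j$ in different communities, let $1+\boldsymbol\Xi_{ij}$ be the number of inliers in which both are active, divided by $s\pi^2$. Set the other entries of $\boldsymbol\Xi$ to zero. Then $\mathbb E\boldsymbol\Xi_{ij}^2\le1/(s\pi^2)$, so Assumption 1 holds with $\delta=1$ and $\mathbb E\xi\le1/(\pi\sqrt s)$. Each vertex may therefore be absent from almost all layers.

**Theorem 3.2 (Misclustering error).** *Under Assumption 1, the output $\hat z$ of Algorithm 2 satisfies*
$$\mathbb E\,\ell(\hat z,z)\lesssim\frac1{\beta^3}\left\{\frac1\delta\Big(\mathrm{SNR}^{-1/6}+\frac{L-s}{s}\Big)+\xi\right\}.$$

The term due to the outliers disappears when every inlier involves all vertices and separates all communities at the population level. The inliers may still be far too sparse to cluster alone.

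**Theorem 3.3 (Many adversarial layers).** *Suppose that every community has at least $\beta n$ vertices. Suppose that every inlier has $\mu^{(l)}_i\ge\kappa/n$ for all $i$, and $\boldsymbol\Delta^{(l)}_{ij}\ge\delta\lambda$ whenever $z(i)\ne z(j)$. Then Algorithm 3 returns a list $\mathcal L$ with*
$$|\mathcal L|\le\frac1{(1-\eta)\alpha},\qquad \mathbb E\min_{\hat z\in\mathcal L}\ell(\hat z,z)\lesssim\frac{\mathrm{SNR}^{-1/3}}{\eta\,(\beta\kappa\delta)^2}.$$

For fixed $\alpha$ and small $\eta$, the list has at most $\lfloor1/\alpha\rfloor$ members. In particular it is a single estimate when $\alpha>1/2$. No shorter list is possible, since the adversary can add $\lfloor1/\alpha\rfloor-1$ independent copies of the model with unrelated memberships.

### 3.2 Necessity of the Aggregate Signal Strength Condition

Our results do not contradict the lower bound of Agterberg et al. (2025). In their construction $d\lesssim1/L$, so a typical vertex has a bounded number of edges in all layers combined. That example lacks total information. We now show that, for efficient algorithms, the limit lies at $\lambda^2d\sqrt L\approx1$.

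In the noisy $k$-XOR problem there is a hidden uniform $x\in\{\pm1\}^N$. One sees $M$ independent pairs $(I,y)$, where $I$ is uniform in $[N]^k$ and the sign $y$ has conditional mean $\gamma x_I$. Here $x_I=x_{I_1}\cdots x_{I_k}$. Under the null hypothesis the signs are uniform.

**Conjecture 1 (Noisy XOR).** Fix $k\ge3$, $b\ge0$ and $\varepsilon>0$. If $\gamma=\frac12N^{-b}$ and $M\gamma^2\le N^{k/2-\varepsilon}$, then no randomized polynomial-time test distinguishes the two hypotheses with vanishing error probability.

Assumptions of this type go back to Feige (2002) and Alekhnovich (2003). Bresler and Harbuzova (2026) discuss the conjecture at all noise levels, together with its variants. We use the variant in which indices may repeat.

Fix an integer $r\ge1$ and consider the following two-community model. The labels $\sigma\in\{\pm1\}^n$ are uniform. Independently for each layer, $\tau_l=-1$ with probability $2^{-r}$, and $\tau_l=1/(2^r-1)$ otherwise. Given these, the edges are independent with
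$$\mathbf P^{(l)}_{ij}=1-\exp\{-\rho(1+\gamma\tau_l\sigma_i\sigma_j)\}. \tag{2}$$

**Theorem 3.4 (Computational lower bound).** *Assume Conjecture 1. Fix $r\ge1$, $\varepsilon\in(0,1/2)$, a rational $a\in(0,2)$, and constants $b\ge0$, $c>0$ with*
$$1+a/2<c+2b<2 .$$
*There is a sequence of models (2), with $n\to\infty$, $L\asymp n^a$, $\gamma=\frac12n^{-b}$ and $\rho=n^{-c}$, for which the following holds. No randomized polynomial-time algorithm outputs, with probability tending to one, a list that contains a labeling with misclustering error at most $1/2-\varepsilon$.*

In this model $d\asymp n\rho$ and $\lambda\asymp\gamma$, so $\lambda^2d\sqrt L\asymp n^{1+a/2-c-2b}$. When this exponent is positive, Theorem 3.2 and Example 3 give consistent recovery. The two results therefore determine the polynomial-time threshold up to a factor $n^{o(1)}$.

For large $r$, all but about a fraction $2^{-r}$ of the layers are independent copies of one assortative blockmodel. If the other layers were absent, one could cluster the sum of the layers and gain a factor $L$, up to logarithms. When the contrast is small, a small fixed fraction of outliers thus reduces the gain from $L$ to $\sqrt L$.

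### 3.3 Overview of the Proof of Theorem 3.1

**Step 1: Random signs on an arbitrary design.** Lemma B.1 shows that a family in $\mathcal F_t$ cannot correlate with random signs placed on any fixed collection of about $snd$ edges, once $d\sqrt s$ is large. Property (M1) handles edges at vertices of high degree in their layer. Property (M2) handles the remaining edges.

**Step 2: Uniform convergence.** Symmetrization turns Step 1 into a uniform bound on $\hat{\mathcal R}_l-\mathcal R_l$, averaged over the inliers. Because the design in Step 1 is arbitrary, this bound does not involve the degree corrections.

**Step 3: Splicing.** We compare the minimizer with the family that agrees with it on the outliers and with the truth on the inliers. This costs at most $K^2\lambda^2$ in budget. The losses of the outliers cancel exactly in the comparison.

## 4 Discussion

Layer-specific degree corrections do not change the sparsity at which efficient aggregation becomes possible, however heterogeneous they are. Neither does a fixed fraction of adversarial layers. What the degree corrections determine is which vertices can be compared with one another, and Assumption 1 quantifies this.

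Three questions remain. First, our error bounds decay polynomially in the SNR. Where its assumptions hold, the exponential bound of Agterberg et al. (2025) is sharper, and we have not sought its analogue here. Second, we prove optimality only for fixed $K$ and $\alpha$. When $\alpha\to0$, Theorem 3.1 improves on a single layer once $s\gg(L\log n)^{2/3}$, and we do not know whether the exponent $2/3$ is necessary. Third, Algorithm 1 uses matrices of order $n^2$. A method of spectral cost with the same guarantee would be valuable in practice.

## A Proof Ingredients and Proof of Theorem 3.1

### A.1 Properties of the Relaxation

Call a set of vectors in $[-1,1]^n$ *$t$-bounded* if a single $\mathbf X\in\mathcal X_t$ satisfies $vv^\top\preceq\mathbf X$ for all its members $v$.

**Lemma A.1.**

1. *For $t,t'\ge0$, we have $\mathcal M_t=t\mathcal M_1$ and $\mathcal M_t+\mathcal M_{t'}\subseteq\mathcal M_{t+t'}$.*
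2. *The family $(\mathbf F^{(l)})_{l\in\mathcal I}$ belongs to $\mathcal F_{K^2\lambda^2}$.*
3. *The columns of all matrices of a family in $\mathcal F_t$ form a $t$-bounded set.*
4. *If $\{v^{(l)}\}$ is $t$-bounded, then $(v^{(l)}\mathbf 1^\top)_l\in\mathcal F_t$.*

*Proof.* For part 1, scale or add the matrices in (M1), and scale or concatenate the vectors in (M2). Part 3 follows from (M1) by taking principal submatrices.

Next, if $\mathbf X\in\mathcal X_t$ and $\mathbf Y\in\mathcal X_1$, then $\mathbf X\otimes\mathbf Y\in\mathcal M_t$. Indeed, (M1) holds with $\mathbf X$ and $t\mathbf Y$. Property (M2) holds with the scalars $u_{ii'}=\mathbf X_{ii'}/\sqrt t$ and $v_{jj'}=\sqrt t\,\mathbf Y_{jj'}$. Taking $\mathbf Y=\mathbf J$ gives part 4.

For part 2, we have $\operatorname{vec}\mathbf F^{(l)}=(\mathbf Z\otimes\mathbf Z)\operatorname{vec}\mathbf C^{(l)}$ and $\|\operatorname{vec}\mathbf C^{(l)}\|^2\le K^2\lambda^2$. So we may take $\mathbf M=K^2\lambda^2\,\mathbf Z\mathbf Z^\top\otimes\mathbf Z\mathbf Z^\top$. ∎

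### A.2 Uniform Convergence

Let $\Psi$ consist of the four functions $x$, $x^2$, $\phi(x)$ and $\phi(-x)$. Each vanishes at zero and is 2-Lipschitz on $[-1,1]$. Define
$$\Gamma=\max_{\psi\in\Psi}\ \sup_{(\mathbf G^{(l)})\in\mathcal F_T}\ \frac1s\sum_{l\in\mathcal I}\big|\langle\hat{\mathbf p}^{(l)}-\mathbf p^{(l)},\psi(\mathbf G^{(l)})\rangle\big| .$$
This random variable depends only on the inliers. All our error bounds are deterministic given $\Gamma$. The next lemma is proved in Appendix B.

**Lemma A.2.** $\mathbb E\,\Gamma\lesssim\lambda^2\,\mathrm{SNR}^{-1/3}$.

We record two consequences of the definition, valid for $\psi\in\Psi$. If $\{v^{(l)}\}$ is $T$-bounded, then Lemma A.1(4) gives
$$\frac1s\sum_{l\in\mathcal I}\big|\langle\hat\mu^{(l)}-\mu^{(l)},\psi(v^{(l)})\rangle\big|\le\Gamma. \tag{3}$$
For a symmetric matrix $\mathbf W$, we have $\langle\hat{\mathbf q}-\mathbf q,\mathbf W\rangle=(\hat\mu-\mu)^\top\mathbf W(\hat\mu+\mu)$. Its absolute value is at most $2\max_j|\langle\hat\mu-\mu,\mathbf W_{\cdot j}\rangle|$. Apply (3) to the maximizing column in each layer. For symmetric matrices $\mathbf G^{(l)}$ whose columns together form a $T$-bounded set, this gives
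$$\frac1s\sum_{l\in\mathcal I}\big|\langle\hat{\mathbf q}^{(l)}-\mathbf q^{(l)},\psi(\mathbf G^{(l)})\rangle\big|\le2\Gamma. \tag{4}$$

### A.3 Proof of Theorem 3.1 and Corollary 3.1

*Proof of Theorem 3.1.* Let $\hat t$ be the budget of the minimizer. The zero family with $t=0$ has objective zero, and the first term of the objective is at least $-\lambda^2$. Hence $\hat t\le T$. Also $K^2\lambda^2\le T$, so both $(\hat{\mathbf F}^{(l)})$ and $(\mathbf F^{(l)})$ belong to $\mathcal F_T$. By the definition of $\Gamma$, Lemma A.1(3) and (4), each of these two families satisfies
$$\frac1s\sum_{l\in\mathcal I}\big|\hat{\mathcal R}_l(\mathbf G^{(l)})-\mathcal R_l(\mathbf G^{(l)})\big|\le3\Gamma. \tag{5}$$

Consider the family equal to $\mathbf F^{(l)}$ for $l\in\mathcal I$ and to $\hat{\mathbf F}^{(l)}$ otherwise. By Lemma A.1(1) and (2), it is feasible with budget $\hat t+K^2\lambda^2$. Compare its objective with the minimum, cancel the outlier terms, and divide by $\alpha$:
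$$\frac1s\sum_{l\in\mathcal I}\hat{\mathcal R}_l(\hat{\mathbf F}^{(l)})\le\frac1s\sum_{l\in\mathcal I}\max\{\hat{\mathcal R}_l(\mathbf F^{(l)}),-\lambda^2\}+\frac{K^2\lambda^4}{\alpha T}.$$
The last term equals $\lambda^2\mathrm{SNR}^{-1/3}$. By (1), each maximum is at most $\mathcal R_l(\mathbf F^{(l)})+|\hat{\mathcal R}_l(\mathbf F^{(l)})-\mathcal R_l(\mathbf F^{(l)})|$. Using (5) twice and then (1), we obtain
$$\frac1{2s}\sum_{l\in\mathcal I}\|\hat{\mathbf F}^{(l)}-\mathbf F^{(l)}\|^2_{\mu^{(l)}}\le6\Gamma+\lambda^2\,\mathrm{SNR}^{-1/3}.$$

Since $\frac14(v-w)(v-w)^\top\preceq\frac12(vv^\top+ww^\top)$, the columns of the matrices $(\hat{\mathbf F}^{(l)}-\mathbf F^{(l)})/2$ form a $T$-bounded set. By (4) with $\psi(x)=x^2$, replacing $\mu^{(l)}$ by $\hat\mu^{(l)}$ changes the average squared error by at most $8\Gamma$. Lemma A.2 completes the proof. ∎

*Proof of Corollary 3.1.* Define $\tilde{\boldsymbol\Delta}^{(l)}$ from $\hat\mu^{(l)}$ and the true $\mathbf F^{(l)}$. The triangle and Cauchy–Schwarz inequalities give
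$$\langle\hat{\mathbf q}^{(l)},|\hat{\boldsymbol\Delta}^{(l)}-\tilde{\boldsymbol\Delta}^{(l)}|\rangle\le2\|\hat{\mathbf F}^{(l)}-\mathbf F^{(l)}\|_{\hat\mu^{(l)}} .$$
Each vector $\frac12|\mathbf F^{(l)}_{i\cdot}-\mathbf F^{(l)}_{j\cdot}|$ has the form $\mathbf Zc$ with $\|c\|^2\le K\lambda^2$. These vectors are therefore $T$-bounded, with $\mathbf X=K\lambda^2\mathbf Z\mathbf Z^\top$. By (3), applied to the maximizing pair in each layer,
$$\frac1s\sum_{l\in\mathcal I}\max_{i,j}|\tilde{\boldsymbol\Delta}^{(l)}_{ij}-\boldsymbol\Delta^{(l)}_{ij}|\le2\Gamma .$$
Now apply Theorem 3.1, Jensen's inequality and Lemma A.2. ∎

## B Proof of the Uniform Convergence Bound (Lemma A.2)

We use four standard results.

- **(F1)** (Nesterov, 1998.) If $\mathbf W\succeq0$, then $\sup_{\mathbf X\in\mathcal X_1}\langle\mathbf X,\mathbf W\rangle\le\frac\pi2\max_{x\in\{\pm1\}^n}x^\top\mathbf Wx$.
- **(F2)** (Tropp, 2012, Rademacher series.) Suppose an $n\times n$ matrix $\mathbf S$ has independent uniform signs on a fixed support with at most $\Lambda$ cells in each row and column. Then $\mathbb P(\|\mathbf S\|\ge u)\le2ne^{-u^2/(2\Lambda)}$.
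- **(F3)** (Tropp, 2016, Theorem I.) Let $\mathbf N_l$ be independent centered $n^2\times n^2$ matrices, and put $V=\max\{\|\sum_l\mathbb E\mathbf N_l\mathbf N_l^\top\|,\|\sum_l\mathbb E\mathbf N_l^\top\mathbf N_l\|\}$. Then
$$\mathbb E\Big\|\sum_l\mathbf N_l\Big\|\lesssim\sqrt{V\log n}+\log(n)\,\big(\mathbb E\max_l\|\mathbf N_l\|^2\big)^{1/2}.$$
- **(F4)** (Ledoux and Talagrand, 1991, contraction.) For independent uniform signs $\epsilon_e$, a bounded set $\mathcal G$ and a 2-Lipschitz $\psi$, we have $\mathbb E\sup_{g\in\mathcal G}\sum_e\epsilon_e\psi(g_e)\le2\,\mathbb E\sup_{g\in\mathcal G}\sum_e\epsilon_eg_e$.

Define the seminorm $\|\mathbf S\|_{\mathbf M}=\{(\operatorname{vec}\mathbf S)^\top\mathbf M\operatorname{vec}\mathbf S\}^{1/2}$, and let
$$\omega(x)^2=\min\Big\{\frac{\log n}{x},\ \Big(\frac{\sqrt{\log n}}x\Big)^{2/3}\Big\}.$$

### B.1 Random Signs on an Arbitrary Design

**Lemma B.1.** *Let $s\le n^2$, and fix sets $H_1,\dots,H_s\subseteq[n]^2$, not all empty. Put $h=(s^{-1}\sum_l|H_l|^2)^{1/2}$ and $x=h\sqrt s/n$. Let $\mathbf S_l$ have independent uniform signs on $H_l$ and zeros elsewhere, independently over $l$. Then*
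$$\mathbb E\sup_{\mathbf M\in\mathcal M_1}\frac1s\sum_l\|\mathbf S_l\|_{\mathbf M}\lesssim h\,\omega(x).$$

*Proof.* The entries of $\mathbf M$ have absolute value at most one, and $\sum_l|H_l|\le sh$. So the left side is at most $h$, and we may assume that $\Lambda:=\omega(x)^{-2}>1$.

Split each $H_l$ into three parts:

1. the cells in columns that contain more than $\Lambda$ cells of $H_l$;
2. the remaining cells in rows that contain more than $\Lambda$ cells of $H_l$;
3. all other cells.

By the triangle inequality we may treat the parts separately. In each step, $\mathbf S_l$ denotes the restriction to the part under discussion.

**Step 1: Heavy columns and rows.** The first part has at most $sh/\Lambda$ nonempty columns over all layers. Write such a column as $\sqrt{c_{lj}}\,g_{lj}$, where $c_{lj}$ is its number of cells and $g_{lj}$ is a unit vector. By (M1), the triangle inequality and Cauchy–Schwarz,
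$$\sum_l\|\mathbf S_l\|_{\mathbf M}\le\sum_{l,j}\sqrt{c_{lj}\,g_{lj}^\top\mathbf Xg_{lj}}\le\sqrt{sh}\,\Big\langle\mathbf X,\sum_{l,j}g_{lj}g_{lj}^\top\Big\rangle^{1/2}.$$
For fixed $w\in\{\pm1\}^n$, the variables $\langle g_{lj},w\rangle$ are independent and 1-subgaussian, so $\mathbb E\exp(\langle g_{lj},w\rangle^2/4)\le\sqrt2$. Summing over the $2^n$ choices of $w$ and using Jensen's inequality gives
$$\mathbb E\max_w\sum_{l,j}\langle g_{lj},w\rangle^2\le4\log\big(2^n\,2^{sh/(2\Lambda)}\big)\lesssim n+sh/\Lambda .$$
By (F1), and since $n/(sh)\le1/x$, the first part contributes at most a constant times $h(1/x+1/\Lambda)^{1/2}$. The same argument with rows and $\mathbf X'$ bounds the second part.

**Step 2: Reducing the light part to a spectral norm.** Now every row and column has at most $\Lambda$ cells. Define
$$(\mathbf N_l)_{(i,i'),(j,j')}=(\mathbf S_l)_{ij}(\mathbf S_l)_{i'j'}\,\mathbb I\{(i,j)\ne(i',j')\}.$$
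These matrices are independent and centered. By (M2),
$$\sum_l\|\mathbf S_l\|_{\mathbf M}^2\le sh+\sum_l\sum_{i,i',j,j'}(\mathbf N_l)_{(i,i'),(j,j')}\langle u_{ii'},v_{jj'}\rangle .$$
Let $a_{li}$ count the cells of $\mathbf S_l$ in row $i$. Let $\mathbf R$ be diagonal with entries $x^2+\sum_la_{li}a_{li'}$, and define $\mathbf R'$ in the same way from the column counts. Both traces are at most $n^2x^2+sh^2=2sh^2$.

Put $\tilde{\mathbf N}_l=\mathbf R^{-1/2}\mathbf N_l\mathbf R'^{-1/2}$ and $\tilde{\mathbf N}=\sum_l\tilde{\mathbf N}_l$. The vectors $u_{ii'},v_{jj'}$ have norm at most one, so the last sum above is at most $\|\tilde{\mathbf N}\|(\operatorname{tr}\mathbf R\operatorname{tr}\mathbf R')^{1/2}$. Since $s\le n^2$ gives $h\ge x$,
$$\sup_{\mathbf M\in\mathcal M_1}\frac1s\sum_l\|\mathbf S_l\|_{\mathbf M}\le h\big(1/x+2\|\tilde{\mathbf N}\|\big)^{1/2}. \tag{6}$$

**Step 3: Bounding the spectral norm.** The expectation of $(\mathbf N_l)_{(i,i'),(j,j')}(\mathbf N_l)_{(k,k'),(j,j')}$ vanishes unless $\{(i,j),(i',j')\}=\{(k,j),(k',j')\}$. This forces $(k,k')$ to equal $(i,i')$ or $(i',i)$. So $\mathbb E\mathbf N_l\mathbf N_l^\top$ is block diagonal. The block of $\{i,i'\}$ has order at most two and entries in $[0,a_{li}a_{li'}]$. Consequently $\sum_l\mathbb E\mathbf N_l\mathbf N_l^\top\preceq2\mathbf R$.

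Since $\mathbf R'\succeq x^2\mathbf I$, it follows that $\|\sum_l\mathbb E\tilde{\mathbf N}_l\tilde{\mathbf N}_l^\top\|\le2/x^2$. The same bound holds for the transposes.

The matrix $\mathbf N_l$ differs from $\mathbf S_l\otimes\mathbf S_l$ by a zero-one matrix with row and column sums at most $\Lambda$. Thus $\|\tilde{\mathbf N}_l\|\le(\|\mathbf S_l\|^2+\Lambda)/x^2$. We always have $\|\mathbf S_l\|\le\Lambda$. Also, (F2) and a union bound over $s\le n^2$ layers give $(\mathbb E\max_l\|\mathbf S_l\|^4)^{1/2}\lesssim\Lambda\log n$. Hence (F3) yields
$$\mathbb E\|\tilde{\mathbf N}\|\lesssim\frac{\sqrt{\log n}}x+\frac{\log n}{x^2}\min\{\Lambda\log n,\Lambda^2\}.$$
Either $\Lambda=x/\log n$ or $\Lambda=(x/\sqrt{\log n})^{2/3}$. In both cases, using $\Lambda>1$, each term on the right and the quantity $1/x$ are at most $1/\Lambda$. Combining this with (6), Jensen's inequality and Step 1 proves the lemma. ∎

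### B.2 Proof of Lemma A.2

By the definitions of SNR and $T$, we have $\omega(\nu)\sqrt T=\lambda^2\mathrm{SNR}^{-1/3}$. So it suffices to prove the bound $\omega(\nu)\sqrt T$ for each fixed $\psi\in\Psi$.

If $s>n^2$, divide the inliers into groups of sizes between $n^2/2$ and $n^2$, and bound each group separately. This changes $\omega$ by at most a constant factor, so we assume $s\le n^2$. Put $m=nd$. Since $\mathrm{SNR}\ge1$, we have $m\ge\nu\ge1$ and $1/m\le1/\nu\le\omega(\nu)^2$.

Let $\hat m_l=\sum_{i,j}\mathbf A^{(l)}_{ij}$. Then, even for an empty layer,
$$\hat{\mathbf p}^{(l)}-\mathbf p^{(l)}=\frac{\mathbf A^{(l)}-\mathbf P^{(l)}}{m_l}+\Big(1-\frac{\hat m_l}{m_l}\Big)\hat{\mathbf p}^{(l)} .$$
On $\mathcal F_T$ we have $|\psi(\mathbf G_{ij})|\le2\sqrt T$. Also $\operatorname{Var}\hat m_l\le2m_l$. So the second term contributes at most $2\sqrt{2T/m}\lesssim\omega(\nu)\sqrt T$ in expectation.

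For the first term, note that $\mathcal F_T$ is closed under replacing any members of a family by zero. The supremum with absolute values is therefore at most the sum of the suprema without them, for $\psi$ and for $-\psi$. Split the cells into $\{i\le j\}$ and $\{i>j\}$. Within either set the entries are independent. Fix one of the two sets, and let $e$ range over it.

Keep each entry of $\mathbf A^{(l)}$ independently with probability $m/m_l$, and call the result $\tilde{\mathbf A}^{(l)}$. Conditionally on the data, $(\tilde{\mathbf A}^{(l)}-\mathbb E\tilde{\mathbf A}^{(l)})/m$ has mean $(\mathbf A^{(l)}-\mathbf P^{(l)})/m_l$. Jensen's inequality, symmetrization and (F4) give
$$\mathbb E\sup_{\mathcal F_T}\frac1s\sum_{l,e}\frac{(\mathbf A^{(l)}-\mathbf P^{(l)})_e}{m_l}\psi(\mathbf G_e^{(l)})\le\frac4m\,\mathbb E\sup_{\mathcal F_T}\frac1s\sum_l\langle\mathbf S_l,\mathbf G^{(l)}\rangle\le\frac{4\sqrt T}m\,\mathbb E\sup_{\mathbf M\in\mathcal M_1}\frac1s\sum_l\|\mathbf S_l\|_{\mathbf M}.$$
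Here $\mathbf S_l$ carries independent signs on $H_l=\{e:\tilde{\mathbf A}_e^{(l)}=1\}$. The last step uses the ellipsoid constraint and $\mathcal M_T=T\mathcal M_1$.

Apply Lemma B.1 conditionally on the sets $H_l$. Since $\mathbb E|H_l|^2\le m^2+m\le2m^2$, we have $\mathbb Eh\le\sqrt2\,m$. The function $h\mapsto h\,\omega(h\sqrt s/n)$ is a minimum of multiples of $h^{1/2}$ and $h^{2/3}$, so it is increasing and concave. Its expectation is therefore at most $\sqrt2\,m\,\omega(\nu)$. This proves the lemma. ∎

## C Proofs of the Clustering Results (Theorems 3.2 and 3.3)

We use the standard analysis of approximate $K$-means (compare Lei and Rinaldo, 2015, Lemma 5.3).

**Lemma C.1.** *Suppose that every community has at least $\beta n$ vertices, and that $c_1,\dots,c_K$ are at pairwise distance at least $r$. Then $K$-means applied to points $y_1,\dots,y_n$ satisfies*
$$\ell(\hat z,z)\lesssim\frac{1}{n\beta r^2}\sum_i\|y_i-c_{z(i)}\|^2 .$$

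*Proof.* Let $\hat c_i$ be the center fitted to vertex $i$. The approximation guarantee and the triangle inequality give $\sum_i\|\hat c_i-c_{z(i)}\|^2\lesssim\sum_i\|y_i-c_{z(i)}\|^2$.

Let $f$ be the fraction of vertices with $\|\hat c_i-c_{z(i)}\|\ge r/2$. If $f<\beta$, each of the $K$ disjoint open balls of radius $r/2$ about the $c_a$ contains a fitted center, and hence exactly one. Then $\ell\le f$. Otherwise $\ell\le1\le f/\beta$. Markov's inequality bounds $f$. ∎

*Proof of Theorem 3.2.* Put $\hat{\mathbf D}=s^{-1}\sum_{l=1}^L\hat{\mathbf q}^{(l)}\circ\hat{\boldsymbol\Delta}^{(l)}$. Let $\zeta$ be the supremum of $|\langle\hat{\mathbf D}-\mathbf D,\mathbf Y\rangle|$ over the matrices $\mathbf Y$ that are feasible in Algorithm 2. Their entries lie in $[0,1]$.

**Step 1: The estimated objective.** The outliers contribute at most $2\lambda(L-s)/s$ to $\zeta$. Corollary 3.1 bounds the effect of replacing $\hat{\boldsymbol\Delta}^{(l)}$ by $\boldsymbol\Delta^{(l)}$ on the inliers.

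It remains to replace $\hat{\mathbf q}^{(l)}$ by $\mathbf q^{(l)}$. Column $j$ of $\frac12\boldsymbol\Delta^{(l)}\circ\mathbf Y$ has the form $(\mathbf Zc)\circ\mathbf Y_{\cdot j}$ with $\|c\|^2\le K\lambda^2$. Also $\mathbf Y_{\cdot j}\mathbf Y_{\cdot j}^\top\preceq\mathbf Y$, because $\mathbf Y\succeq0$ and $\mathbf Y_{jj}=1$. By the Schur product theorem these columns are $T$-bounded, with $\mathbf X=K\lambda^2(\mathbf Z\mathbf Z^\top)\circ\mathbf Y$. So (4) bounds this last effect by $4\Gamma$, uniformly in $\mathbf Y$. Altogether,
$$\mathbb E\zeta\lesssim\lambda\{\mathrm{SNR}^{-1/6}+(L-s)/s\}.$$

**Step 2: Mass across communities.** The matrix $\mathbf Z\mathbf Z^\top$ is feasible by Cauchy–Schwarz, and $\langle\mathbf D,\mathbf Z\mathbf Z^\top\rangle=0$. Hence $\langle\mathbf D,\hat{\mathbf Y}\rangle\le2\zeta$. The entries of $\hat{\mathbf Y}$ are nonnegative, and $|\langle\boldsymbol\Xi,\hat{\mathbf Y}\rangle|\le\|\boldsymbol\Xi\|\operatorname{tr}\hat{\mathbf Y}\le\xi n^2$. Assumption 1 therefore gives
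$$\chi:=n^{-2}\langle\mathbf J-\mathbf Z\mathbf Z^\top,\hat{\mathbf Y}\rangle\le\frac{2\zeta}{\delta\lambda}+\xi .$$

**Step 3: Rounding.** Let $c_a$ be the mean of the unit vectors $y_i$ over community $a$. Evaluate $\hat{\mathbf Y}\succeq\mathbf J/K$ at the vector whose $i$th entry is the reciprocal of the size of the community of $i$. This gives $\|\sum_ac_a\|^2\ge K$, and so
$$\sum_a(1-\|c_a\|^2)\le\sum_{a\ne b}\langle c_a,c_b\rangle\le\chi/\beta^2 .$$
All terms in both sums are nonnegative. The quantity $1-\|c_a\|^2$ is the mean of $\|y_i-c_a\|^2$ over community $a$. Thus $n^{-1}\sum_i\|y_i-c_{z(i)}\|^2\le\chi/\beta^2$, and $\|c_a-c_b\|^2\ge2-2\chi/\beta^2$ for $a\ne b$.

If $\chi\le\beta^2/2$, Lemma C.1 gives $\ell\lesssim\chi/\beta^3$. Otherwise this bound is trivial. Taking expectations finishes the proof. ∎

*Proof of Theorem 3.3.* Fix an inlier. Two rows of $\mathbf F^{(l)}$ from different communities differ by at least $\delta\lambda$ on all columns of some community. Their squared distance is therefore at least $\beta n\delta^2\lambda^2$. Lemma C.1 and the bound $\mu_i^{(l)}\ge\kappa/n$ give
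$$\ell(\hat z^{(l)},z)\lesssim\frac{\|\hat{\mathbf F}^{(l)}-\mathbf F^{(l)}\|^2_{\mu^{(l)}}}{(\beta\kappa\delta\lambda)^2}.$$
Let $\bar e$ be the average of the left side over the inliers. By Theorem 3.1, $\mathbb E\bar e\lesssim\mathrm{SNR}^{-1/3}/(\beta\kappa\delta)^2$.

The sets $\mathcal N_l$ of the kept layers are disjoint, which bounds the length of the list. By Markov's inequality, at least $(1-\eta)s$ inliers have error at most $\bar e/\eta$. Any such inlier $l$ has $r_l\le2\bar e/\eta$. Either $l$ is kept, or $\mathcal N_l$ meets $\mathcal N_{l'}$ for a kept $l'$ with $r_{l'}\le r_l$. In both cases some kept labeling is within $2r_l+\bar e/\eta\le5\bar e/\eta$ of $z$. ∎

## D Proof of the Computational Lower Bound (Theorem 3.4)

Constants in this appendix may depend on $r$ and $a$. Let $Q=2^r$. Choose positive integers $k_1,k_3$ such that $k_2:=k_3Q/2$ satisfies $k_2/k_1=a$, and set $k=2k_1+k_2$. The vertices are the tuples in $[N]^{k_1}$. Thus $n=N^{k_1}$ and $N^{k/2}=n^{1+a/2}$.

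**Step 1: Indexing the layers.** For large $N$, choose a prime $p\ge Q$ between $N^{k_3}/(2Q)$ and $N^{k_3}/Q$. For the nonzero vectors $w\in\mathbb F_2^r$, fix distinct points $t_w\in\mathbb F_p$ and injections $\iota_w:\mathbb F_p\to[N]^{k_3}$ with disjoint ranges. The layers are the polynomials $f$ over $\mathbb F_p$ of degree less than $Q/2$. Thus $L=p^{Q/2}\asymp n^a$.

For nonzero $u\in\mathbb F_2^r$, there are $Q/2$ vectors $w$ with $u\cdot w=1$. Let $J(f,u)\in[N]^{k_2}$ concatenate the tuples $\iota_w(f(t_w))$ over these $w$, in a fixed order. The map $J$ is injective: the ranges determine $u$, and the $Q/2$ values then determine $f$. Moreover,
$$x_{J(f,u)}=(-1)^{u\cdot h'_f},$$
where $h'_f$ is the sum of all nonzero $w$ with $x_{\iota_w(f(t_w))}=-1$.

**Step 2: Building the network.** Put $\rho_0=2\rho/(Q-1)$ and take $M=\lceil3\rho_0N^k\rceil$ XOR samples. Then
$$M\gamma^2\asymp N^{k/2}\,n^{1+a/2-c-2b},$$
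so Conjecture 1 applies. With probability tending to one, the samples suffice for two independent batches, each of Poisson size with mean $\rho_0N^k$. In each batch, the tuples occur independently, each a Poisson$(\rho_0)$ number of times.

Draw independent uniform $g_i\in\{\pm1\}$ and $g_f\in\mathbb F_2^r$. Then $\sigma_i=g_ix_i$ and $h_f=h_f'+g_f$ are independent and uniform. Keep the samples whose tuple is $(i,j,J(f,u))$ with $i\le j$, and replace the sign $y$ by $y'=y\,g_ig_j(-1)^{u\cdot g_f}$. The new sign has conditional mean $\gamma\sigma_i\sigma_j(-1)^{u\cdot h_f}$.

Join $i$ and $j$ in layer $f$ if the first batch has a sample with $y'=-1$ at $(i,j,J(f,u))$ for some $u$. Given $x$ and the $g$'s, the numbers of such samples are independent Poisson variables with means
$$\frac{\rho_0}2\sum_{u\ne0}\big(1-\gamma\sigma_i\sigma_j(-1)^{u\cdot h_f}\big)=\rho(1+\gamma\tau_f\sigma_i\sigma_j).$$
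Here $\tau_f=-1$ if $h_f=0$, and $\tau_f=1/(Q-1)$ otherwise. Under the planted hypothesis, the network therefore has the law (2).

**Step 3: Testing.** Suppose that an algorithm as in the theorem exists. Run it on this network within its time bound, and write the labelings in its list as sign vectors $\hat\sigma$. Fix one pair $(f,u)$. Let $W(\hat\sigma)$ be the average of $y'\hat\sigma_i\hat\sigma_j$ over the kept samples of the second batch that use $J(f,u)$. Declare "planted" if $|W(\hat\sigma)|\ge2\varepsilon^2\gamma$ for some $\hat\sigma$ in the list.

Condition on $x$, the $g$'s, the list, and the number $m'$ of these samples. The terms of $W(\hat\sigma)$ are then independent signs. Under the null hypothesis they have mean zero. Under the planted hypothesis, if $\hat\sigma$ has error at most $1/2-\varepsilon$, their common mean has absolute value
$$\gamma\,\frac{\langle\hat\sigma,\sigma\rangle^2+n}{n^2+n}\ge4\varepsilon^2\gamma .$$
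By Hoeffding's inequality, $W(\hat\sigma)$ deviates from its mean by $2\varepsilon^2\gamma$ or more with probability at most $2\exp(-2\varepsilon^4\gamma^2m')$. With probability tending to one, $\gamma^2m'\asymp n^{2-c-2b}$, which is a positive power of $n$. The list has polynomial length, so a union bound shows that both errors of the test vanish. This contradicts Conjecture 1. ∎

## References

Abascal, J., Guruswami, V. and Kothari, P. K. (2021). Strongly refuting all semi-random Boolean CSPs. *SODA*.

Agterberg, J., Lubberts, Z. and Arroyo, J. (2025). Joint spectral clustering in multilayer degree-corrected stochastic blockmodels. *J. Amer. Statist. Assoc.* arXiv:2212.05053.

Ahmadian, S., Norouzi-Fard, A., Svensson, O. and Ward, J. (2017). Better guarantees for k-means and Euclidean k-median by primal-dual algorithms. *FOCS*.

Alekhnovich, M. (2003). More on average case vs approximation complexity. *FOCS*.

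Barak, B. and Moitra, A. (2016). Noisy tensor completion via the sum-of-squares hierarchy. *COLT*.

Bhattacharyya, S. and Chatterjee, S. (2020). Consistent recovery of communities from sparse multi-relational networks: a scalable algorithm with optimal recovery conditions. *Complex Networks XI*.

Bresler, G. and Harbuzova, A. (2026). Average-case reductions for k-XOR and tensor PCA. arXiv:2601.19016.

Cai, T. T. and Li, X. (2015). Robust and computationally feasible community detection in the presence of arbitrary outlier nodes. *Ann. Statist.*

Charikar, M., Steinhardt, J. and Valiant, G. (2017). Learning from untrusted data. *STOC*.

Dache, A., Rustin, M., Vandaele, A. and Gillis, N. (2026). Degree-corrected joint matrix factorization for multilayer community detection. arXiv:2610.01361.

Feige, U. (2002). Relations between average case complexity and approximation complexity. *STOC*.

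Foster, D. J. and Risteski, A. (2019). Sum-of-squares meets square loss: fast rates for agnostic tensor completion. *COLT*.

Guruswami, V., Hsieh, J.-T., Kothari, P. K. and Manohar, P. (2023). Efficient algorithms for semirandom planted CSPs at the refutation threshold. *FOCS*.

Hopkins, S. B., Hua, Y., Mohanty, S., Rajaraman, A. and Steurer, D. (2026). Optimal robust community detection. arXiv:2611.25157.

Hsieh, J.-T., Kothari, P. K. and Mohanty, S. (2023). A simple and sharper proof of the hypergraph Moore bound. *SODA*.

Karrer, B. and Newman, M. E. J. (2011). Stochastic blockmodels and community structure in networks. *Phys. Rev. E*.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lei, J. and Lin, K. Z. (2023). Bias-adjusted spectral clustering in multi-layer stochastic block models. *J. Amer. Statist. Assoc.*

Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. *Ann. Statist.*

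Lei, J., Zhang, A. R. and Zhu, Z. (2024). Computational and statistical thresholds in multi-layer stochastic block models. *Ann. Statist.* arXiv:2311.07773.

Liu, A. and Moitra, A. (2022). Minimax rates for robust community detection. *FOCS*.

Nesterov, Y. (1998). Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.*

Newman, M. E. J. (2006). Modularity and community structure in networks. *Proc. Natl. Acad. Sci. USA*.

Park, T. and Arroyo, J. (2026). Identifiability and spectral estimation of mixed memberships in heterogeneous multilayer networks. arXiv:2611.17545.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*

Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. *High Dimensional Probability VII*.

Yamada, M., Suzuki, T., Kanamori, T., Hachiya, H. and Sugiyama, M. (2013). Relative density-ratio estimation for robust distribution comparison. *Neural Comput.*
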